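\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{A short proof of the central limit theorem for\\ Chatterjee's rank correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

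\begin{document}
\maketitle

\begin{abstract}
Lin and Han proved that Chatterjee's rank correlation and the graph-based coefficient of Azadkia and Chatterjee are asymptotically normal under every continuous distribution for which the response is not a function of the covariates. We give one short proof that covers both coefficients and every dimension. It shows that (a) a count of the summands affected by deleting two observations lets Stein's method act on the rank statistic itself, and (b) a single covariance bounds the variance from below. No H\'ajek representation, formula for the limiting variance, or earlier central limit theorem is used. The proof also gives the rate $n^{-1/2}$ in Wasserstein distance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$, $n\ge2$, be independent copies of a pair $(X,Y)\in\R^d\times\R$ whose joint distribution function $F_{X,Y}$ is continuous and does not change with $n$. We use continuity only through its consequence that neither $X$ nor $Y$ has atoms. Write $F_Y$ for the distribution function of $Y$ and $R_i:=\sum_{k=1}^n\ind(Y_k\le Y_i)$ for the rank of $Y_i$.

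Let $N_1(i)$ be the index of the Euclidean nearest neighbor (NN) of $X_i$ among the other sample points. When $d=1$, let $\overline N_1(i)$ be the index of the next sample point to the right of $X_i$, with $\overline N_1(i):=i$ for the largest point. Ties among the distances from $X_i$ are resolved by an ordering $\pi_i$ of the indices, where $\pi_1,\dots,\pi_n$ are independent of each other and of the data. This includes breaking ties uniformly at random, and breaking them by smallest index. The coefficients of \citet{AC21} and \citet{C21} are, respectively,
\begin{align}
\xi_n&:=\frac{6}{n^2-1}\sum_{i=1}^n\min\{R_i,R_{N_1(i)}\}-\frac{2n+1}{n-1} &&(d\ge1),\label{eq:xi}\\
\oxi_n&:=1-\frac{3}{n^2-1}\sum_{i=1}^n\big|R_{\overline N_1(i)}-R_i\big| &&(d=1).\label{eq:oxi}
\end{align}
Both estimate the dependence measure of \citet{DSS13}. Their limit law under general dependence is the main theorem of \citet[Theorem 1.1]{LH22}, which we reprove here.

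\begin{theorem}[Asymptotic normality, \citealp{LH22}]\label{thm:main}
Suppose that $F_{X,Y}$ is continuous and that $Y$ is not almost surely equal to a measurable function of $X$. Then
\[
\frac{\xi_n-\E[\xi_n]}{\sqrt{\Var[\xi_n]}}\qquad\text{and, when $d=1$,}\qquad\frac{\oxi_n-\E[\oxi_n]}{\sqrt{\Var[\oxi_n]}}
\]
converge in distribution to $\mathcal N(0,1)$.
\end{theorem}

We deduce the theorem from two propositions. For a random variable $V$ with finite positive variance, let $\delta(V)$ be the Wasserstein distance between its standardization and a standard normal variable $G$:
\[
\delta(V):=\sup_{h\ \text{$1$-Lipschitz}}\Big|\E\Big[h\Big(\frac{V-\E[V]}{\sqrt{\Var[V]}}\Big)\Big]-\E[h(G)]\Big|.
\]

\begin{proposition}[Normal approximation]\label{prop:normal}
There is a constant $C_d$, depending only on $d$, such that for every continuous $F_{X,Y}$ and every $n\ge 2$ with $\Var[\xi_n]>0$,
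\[
\delta(\xi_n)\le\frac{C_d}{\sqrt n\,\big(n\Var[\xi_n]\big)^{3/2}}.
\]
When $d=1$, the same holds for $\oxi_n$.
\end{proposition}

\begin{proposition}[Variance lower bound]\label{prop:var}
Let $F_{X,Y}$ be continuous and put $v:=\E\big[\Var[F_Y(Y)\mid X]\big]$. Then
\[
\liminf_{n\to\infty}\,n\Var[\xi_n]\ge 18v^4 .
\]
When $d=1$, the same holds for $\oxi_n$.
\end{proposition}

\begin{remark}
Under the assumptions of Theorem~\ref{thm:main}, the propositions show that $\delta(\xi_n)$ and $\delta(\oxi_n)$ are $O(n^{-1/2})$. No smoothness of the conditional law of $Y$ given $X$ is needed. We are not aware of an earlier rate in this generality.
\end{remark}

\begin{remark}
In separate statements, \citet{LH22} also construct consistent variance estimators and study the bias and the limiting variance. Our proof of Theorem~\ref{thm:main} does not use those results, and we do not reprove them.
\end{remark}

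\subsection{Related literature}

For independent $X$ and $Y$, asymptotic normality is due to \citet{C21} for $\oxi_n$, and to \citet{DGS20} and \citet{SDH24} for $\xi_n$. For dependent pairs we know of three approaches.

\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item \citet{LH22} approximate each coefficient by a rank-free sum of local terms, its H\'ajek representation. They control the error through nine lemmas, by expanding conditional variances and covariances term by term and checking that the limits cancel. They then adapt the nearest-neighbor central limit theorem of \citet{C08}, and derive positivity of the variance from the same expansions. \citet{GHL26} build on this work to treat the conditional coefficient.
\item \citet{K24} treats $\oxi_n$, and allows discontinuous distributions. The proof establishes weak convergence of the empirical process of consecutive concomitants, extends it to functions of bounded Hardy--Krause variation and to V-processes, and ends with the delta method.
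\item \citet{CGP26} give a martingale proof for scalar $X$. They use Doob decompositions along the ordered sample to analyze estimators of Sobol' indices, pass to a multivariate version, and from there to Chatterjee's coefficient, for which they obtain an explicit variance.
\end{enumerate}

All three identify the leading fluctuation of the statistic, and so carry information about the limiting variance. A self-normalized statement such as Theorem~\ref{thm:main} does not require this, and our proof is short because it omits that step. The techniques we use have the following sources.

\begin{enumerate}[itemsep=0pt,label=(\arabic*),start=4]
\item Normal approximation through first and second differences was developed by \citet{C08} and \citet{LP17}, and by \citet{LPS16} for Poisson functionals. Pairing Stein's method with a martingale covariance identity, as in \eqref{eq:identity} below, is also known; see \citet{D18}, \citet{DH19}, and \citet{SZ25}. Theorem~\ref{thm:general} is a variant of these results with a hypothesis that is easy to check here. A close relative is the bound of \citet{MP18}, which on our scale requires every mixed difference to be $O(1/n)$. That fails for neighboring observations, so we bound only sums of mixed differences. Inequality \eqref{eq:dual}, which makes this enough, is the $L^2$ case of the dual Doob inequality of \citet{BDG72}.
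\item Lemmas~\ref{lem:degree} and \ref{lem:close} are forms of standard facts about nearest neighbors that go back to \citet{S77}; see also \citet{BB83} and \citet{AC21}. We include their proofs. Bounding a variance below by a component of the Hoeffding decomposition is a classical idea, used for instance by \citet{LP17}. We use a second-order component, conditionally on the covariates.
\end{enumerate}

\subsection{Proof sketch}

The two coefficients have a common form. For $\xi_n$ put $\theta:=0$. For $\oxi_n$ put $\theta:=1/2$, and from now on write $N_1$ in place of $\overline N_1$. With $\varphi(a,b):=ab-\theta(a+b)$, define
\begin{equation}\label{eq:S}
S:=\frac1n\sum_{k,l=1}^n\varphi_{kl},\qquad \varphi_{kl}:=\varphi\big(\ind(Y_k\le Y_l),\,\ind(Y_k\le Y_{N_1(l)})\big)\in[-1,1].
\end{equation}
The sum $\sum_k\varphi_{kl}$ equals $\min\{R_l,R_{N_1(l)}\}$ if $\theta=0$, and $-|R_l-R_{N_1(l)}|/2$ if $\theta=1/2$. So in the respective cases,
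\begin{equation}\label{eq:affine}
\xi_n=\frac{6n}{n^2-1}\,S-\frac{2n+1}{n-1},\qquad \oxi_n=\frac{6n}{n^2-1}\,S+1 .
\end{equation}

Through the ranks, each observation interacts in $S$ with all the others, but with strength of order $1/n$. Through the NN graph it interacts with strength of order one, but only with boundedly many others. Its total interaction is therefore bounded. The next theorem says that this property and a variance of order $n$ suffice for asymptotic normality, so the ranks never have to be removed.

\begin{theorem}[Bounded total interaction]\label{thm:general}
Let $Z_1,\dots,Z_n$ be independent. For each $B\subset\{1,\dots,n\}$ with $|B|\le2$, let $S^B$ be a bounded measurable function of $(Z_m)_{m\notin B}$. Write $S:=S^\emptyset$, $S^i:=S^{\{i\}}$, $S^{ij}:=S^{\{i,j\}}$, and
\[
\Delta_i:=S-S^i,\qquad \Delta_{ij}:=S-S^i-S^j+S^{ij},
\]
so that $\Delta_{jj}=\Delta_j$. Suppose that $\sigma^2:=\Var[S]>0$ and that, for a constant $K$,
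\begin{equation}\label{eq:K}
\sum_{i=1}^n|\Delta_{ij}|\le K\quad\text{almost surely, for every } j .
\end{equation}
Then $\delta(S)\le 10\,nK^3/\sigma^3$.
\end{theorem}

Proposition~\ref{prop:normal} follows by taking $S^B$ to be \eqref{eq:S} with the observations in $B$ deleted.

For Proposition~\ref{prop:var}, we correlate $S$ with the sum of $\eps_i\eps_j$ over the edges of the NN graph, where $\eps_i:=F_Y(Y_i)-\E[F_Y(Y_i)\mid X_i]$. The product $\eps_i\eps_j$ is orthogonal to every summand of $S$ that misses $Y_i$ or $Y_j$. All but boundedly many of the other summands contribute a product of two nonnegative covariances, so there is no cancellation to keep track of.

\section{Proof of the main results}\label{sec:proof}

\paragraph{Notation.} Indices run over $\{1,\dots,n\}$, and $\|V\|_2:=(\E[V^2])^{1/2}$. The \emph{list} of an index $l$ consists of all $m\ne l$ in the case of $\xi_n$, and of all $m$ with $X_m>X_l$ in the case of $\oxi_n$. It is sorted by increasing $\|X_m-X_l\|$, with ties resolved by $\pi_l$. Its first two entries are $N_1(l)$ and $N_2(l)$, a missing entry being read as $l$. Every argument below applies to both cases.

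\medskip
We quote two textbook inequalities. The first is the Efron--Stein inequality \citep[Theorem 3.1]{BLM13}: if $Z_1,\dots,Z_n$ are independent, $T$ is a square-integrable function of them, and each $T^j$ is a square-integrable function of $(Z_m)_{m\ne j}$, then
\begin{equation}\label{eq:ES}
\Var[T]\le\sum_j\E\big[(T-T^j)^2\big].
\end{equation}
The second is Stein's bound \citep[Lemma 2.4]{CGS11}: if $W$ has mean zero and variance one, then
\begin{equation}\label{eq:Stein}
\delta(W)\le\sup\Big\{\big|\E[f'(W)-Wf(W)]\big| : |f'|\le1,\ f'\text{ is $2$-Lipschitz}\Big\}.
\end{equation}
We also use two facts about neighbors, each proved in a paragraph in Appendix~\ref{sec:lemmas}.

\begin{lemma}\label{lem:degree}
There is a constant $\kappa$, depending only on $d$, such that almost surely each $j$ belongs to $\{l,N_1(l),N_2(l)\}$ for at most $\kappa$ values of $l$.
\end{lemma}

\begin{lemma}\label{lem:close}
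For every bounded measurable $c:\R^d\times\R\to\R$,
\[
\rho_n(c):=\frac1{n^2}\sum_{i,k}\E\big|c(X_{N_1(i)},Y_k)-c(X_i,Y_k)\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $v=0$, then $F_Y(Y)$ is almost surely a measurable function of $X$. The same is then true of $Y$, because $Y=F_Y^{-1}(F_Y(Y))$ almost surely, with $F_Y^{-1}$ the quantile function. Hence $v>0$. By Proposition~\ref{prop:var}, $n\Var[\xi_n]$ and $n\Var[\oxi_n]$ are bounded away from zero for large $n$. By Proposition~\ref{prop:normal}, $\delta(\xi_n)$ and $\delta(\oxi_n)$ are then $O(n^{-1/2})$, which implies convergence in distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Define the operators $\E_i:=\E[\,\cdot\mid Z_1,\dots,Z_i]$, with $\E_0:=\E$, and $D_i:=\E_i-\E_{i-1}$. If $V$ is a bounded function of $(Z_m)_{m\ne i}$, independence gives
\begin{equation}\label{eq:kill}
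D_iV=0,\qquad\text{and hence}\qquad \E[(D_iS)V]=\E[S\,D_iV]=0 .
\end{equation}
In particular $D_iS=D_i\Delta_i$. Since $|\Delta_i|\le K$ by \eqref{eq:K}, we have $|D_iS|\le2K$. Put
\[
W:=\frac{S-\E[S]}{\sigma}=\frac1\sigma\sum_iD_iS,\qquad T:=\sum_i(D_iS)\,\Delta_i .
\]

\medskip\noindent{\bf Step I.} Reduction to the variance of $T$.

The variable $W-\Delta_i/\sigma=(S^i-\E[S])/\sigma$ does not involve $Z_i$. So for $f$ as in \eqref{eq:Stein}, \eqref{eq:kill} gives
\begin{equation}\label{eq:identity}
\E[Wf(W)]=\frac1\sigma\sum_i\E\Big[(D_iS)\big\{f(W)-f(W-\Delta_i/\sigma)\big\}\Big].
\end{equation}
The choice $f(w)=w$ shows that $\E[T]=\sigma^2$. For general $f$, the expression in braces differs from $f'(W)\Delta_i/\sigma$ by at most $K^2/\sigma^2$. Thus $\E[Wf(W)]$ is within $2nK^3/\sigma^3$ of $\E[f'(W)T]/\sigma^2$, and \eqref{eq:Stein} yields
\begin{equation}\label{eq:stepI}
\delta(S)\le\frac{\sqrt{\Var[T]}}{\sigma^2}+\frac{2nK^3}{\sigma^3}.
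\end{equation}

\medskip\noindent{\bf Step II.} The variance of $T$.

Fix $j$. The variable $T^j:=\sum_i(D_iS^j)(S^j-S^{ij})$ does not involve $Z_j$. We have $S^j-S^{ij}=\Delta_i-\Delta_{ij}$. Applying $D_i$ to this identity and using \eqref{eq:kill} gives $D_iS^j=D_iS-D_i\Delta_{ij}$. Therefore
\[
T-T^j=\sum_i(D_iS)\,\Delta_{ij}+\sum_i(D_i\Delta_{ij})(\Delta_i-\Delta_{ij}).
\]
Write $a_i:=|\Delta_{ij}|$, so that $\sum_ia_i\le K$. Then
\[
|T-T^j|\le2K^2+2K\Big(\sum_i\E_ia_i+\sum_i\E_{i-1}a_i\Big).
\]
By the tower property,
\begin{equation}\label{eq:dual}
\Big\|\sum_i\E_ia_i\Big\|_2^2\le2\sum_{i\le m}\E\big[(\E_ia_i)(\E_ma_m)\big]=2\sum_i\E\Big[(\E_ia_i)\sum_{m\ge i}a_m\Big]\le2K\sum_i\E[a_i]\le2K^2 ,
\end{equation}
and the same computation applies to $\sum_i\E_{i-1}a_i$. Hence $\|T-T^j\|_2\le(2+4\sqrt2)K^2\le8K^2$.

Now \eqref{eq:ES} gives $\sqrt{\Var[T]}\le8K^2\sqrt n$. Applied to $S$, it also gives $\sigma\le K\sqrt n$. So the first term in \eqref{eq:stepI} is at most $8nK^3/\sigma^3$, and the theorem follows.
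\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Take $Z_i:=(X_i,Y_i,\pi_i)$. For $|B|\le2$, set $\varphi^B_{kl}:=0$ if $k\in B$ or $l\in B$. Otherwise define $\varphi_{kl}^B$ as in \eqref{eq:S}, with $N_1(l)$ replaced by the first entry of the list of $l$ that is not in $B$, or by $l$ if there is none. Then $S^B:=n^{-1}\sum_{k,l}\varphi^B_{kl}$ is a function of $(Z_m)_{m\notin B}$, and $S^\emptyset$ is the statistic \eqref{eq:S}.

Let $I_{kl}:=\{k,l,N_1(l),N_2(l)\}$. After at most one deletion, the neighbor of $l$ is $N_1(l)$ or $N_2(l)$. So if $i\notin I_{kl}$, then $\varphi^{\{i\}}_{kl}=\varphi_{kl}$ and $\varphi^{\{i,j\}}_{kl}=\varphi^{\{j\}}_{kl}$ for every $j$. The same holds with $i$ and $j$ exchanged. Consequently, for all $i$ and $j$, equal or not,
\[
\big|\varphi_{kl}-\varphi^{\{i\}}_{kl}-\varphi^{\{j\}}_{kl}+\varphi^{\{i,j\}}_{kl}\big|\le4\cdot\ind(i\in I_{kl})\,\ind(j\in I_{kl}).
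\]
Each $I_{kl}$ has at most four elements. By Lemma~\ref{lem:degree}, a given $j$ lies in $I_{kl}$ for at most $n+\kappa n$ pairs $(k,l)$. Hence
\[
\sum_i|\Delta_{ij}|\le\frac{16}{n}\sum_{k,l}\ind(j\in I_{kl})\le16(1+\kappa)=:K .
\]
By \eqref{eq:affine}, $\delta(\xi_n)=\delta(S)$. Since $6n/(n^2-1)\le 8/n$, we also have $\Var[S]\ge n^2\Var[\xi_n]/64$. Both statements hold for $\oxi_n$ as well. Theorem~\ref{thm:general} now gives the claim with $C_d=10(8K)^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Replacing $Y$ by $F_Y(Y)$ leaves $v$ and, almost surely, the ranks unchanged. So assume that $Y$ is uniform on $[0,1]$. Using a regular conditional law of $Y$ on $[0,1]$, define
\[
c(x,t):=\Cov\big[Y,\ind(t\le Y)\mid X=x\big].
\]
This is the covariance of two nondecreasing $[0,1]$-valued functions of $Y$, so $0\le c\le1$. Since $\int_0^1\ind(t\le Y)\,\mathrm dt=Y$, we have $\int_0^1c(x,t)\,\mathrm dt=\Var[Y\mid X=x]$, and therefore
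\begin{equation}\label{eq:c}
\E[c(X_1,Y_2)]=v .
\end{equation}

Let $\cG$ be the $\sigma$-field generated by all the $X_i$ and $\pi_i$. Given $\cG$, the map $N_1$ is fixed and the $Y_i$ are independent, each with its conditional law given $X_i$. Put
\[
\eps_i:=Y_i-\E[Y_i\mid X_i],\qquad L:=\sum_{i:\,N_1(i)\ne i}\eps_i\,\eps_{N_1(i)} .
\]
The terms of $L$ lie in $[-1,1]$ and are conditionally centered. Two of them are conditionally orthogonal unless they come from the same unordered pair $\{i,N_1(i)\}$, and each pair occurs at most twice. Thus $\E[L]=0$ and $\E[L^2]\le2n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{\Var[S]}{n}\ge\frac12\Big(\frac{\E[SL]}{n}\Big)^2 .
\end{equation}

To bound $\E[SL]$, condition on $\cG$ and fix $i$ with $j:=N_1(i)\ne i$. Let $e_{kl}:=\E[\eps_i\eps_j\varphi_{kl}\mid\cG]\in[-1,1]$. The summand $\varphi_{kl}$ involves only $Y_k$, $Y_l$ and $Y_{N_1(l)}$, so $e_{kl}=0$ unless $\{i,j\}\subset\{k,l,N_1(l)\}$. This inclusion can hold in two ways.

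\smallskip\noindent{\bf Case I.} $k\in\{i,j\}$. Then the other element of $\{i,j\}$ lies in $\{l,N_1(l)\}$. By Lemma~\ref{lem:degree}, there are at most $2\kappa$ such pairs $(k,l)$.

\smallskip\noindent{\bf Case II.} $k\notin\{i,j\}$ and $\{l,N_1(l)\}=\{i,j\}$. Then
\[
\varphi_{kl}=\ind(Y_k\le Y_i)\ind(Y_k\le Y_j)-\theta\,\ind(Y_k\le Y_i)-\theta\,\ind(Y_k\le Y_j).
\]
Each of the last two terms misses one of $Y_i,Y_j$, and so contributes nothing to $e_{kl}$. The contribution of the first term factorizes once we also condition on $Y_k$. Hence
\[
e_{kl}=\E\big[c(X_i,Y_k)\,c(X_j,Y_k)\mid\cG\big]\ge0 .
\]

In Case II keep only $l=i$, and extend the sum to $k\in\{i,j\}$ at a cost of at most $2$. This gives
\[
n\,\E[S\eps_i\eps_{N_1(i)}\mid\cG]=\sum_{k,l}e_{kl}\ge\sum_{k}\E\big[c(X_i,Y_k)\,c(X_{N_1(i)},Y_k)\mid\cG\big]-2\kappa-2 .
\]
Now sum over $i$ and take expectations. At most one $i$ has $N_1(i)=i$, and including it on the right costs at most $n$. Therefore
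\[
\frac{\E[SL]}{n}\ge\frac1{n^2}\sum_{i,k}\E\big[c(X_i,Y_k)\,c(X_{N_1(i)},Y_k)\big]-\frac{2\kappa+3}{n}.
\]
By Lemma~\ref{lem:close}, the right side equals $n^{-2}\sum_{i,k}\E[c(X_i,Y_k)^2]+o(1)$. It thus tends to $\E[c(X_1,Y_2)^2]$, which is at least $v^2$ by \eqref{eq:c}. So \eqref{eq:CS} gives $\liminf_n\Var[S]/n\ge v^4/2$, and the proposition follows from \eqref{eq:affine}.
\end{proof}

\appendix
\section{Proofs of the lemmas}\label{sec:lemmas}

Since $X$ has no atoms, we may assume that $X_1,\dots,X_n$ are distinct.

\subsection{Proof of Lemma~\ref{lem:degree}}

For right neighbors, $X_l$ must be $X_j$ or one of the two points preceding it, so $\kappa=3$ works. For nearest neighbors, partition the unit sphere of $\R^d$ into a finite number $\gamma_d$ of sets of diameter less than $1$. Two directions in the same set make an angle less than $\pi/3$. Fix $j$, and classify the indices $l\ne j$ by the set that contains the direction of $X_l-X_j$. If $l$ and $m$ are in the same class and $\|X_m-X_j\|\le\|X_l-X_j\|$, the law of cosines gives $\|X_l-X_m\|<\|X_l-X_j\|$. So among any three indices of one class, one whose point is farthest from $X_j$ has the other two ahead of $j$ in its list, however ties are resolved. Each class therefore contains at most two $l$ with $j\in\{N_1(l),N_2(l)\}$. Counting also $l=j$, we may take $\kappa=1+2\gamma_d$. \qed

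\subsection{Proof of Lemma~\ref{lem:close}}

The functional $\rho_n$ is subadditive. By Lemma~\ref{lem:degree}, every bounded measurable $g$ satisfies
\[
\rho_n(g)\le\frac{1+\kappa}{n^2}\sum_{j,k}\E|g(X_j,Y_k)|\le(1+\kappa)\Big(\E|g(X_1,Y_2)|+\frac{\sup|g|}{n}\Big).
\]
Bounded Lipschitz functions are dense in $L^1$ of the law of $(X_1,Y_2)$, so we may assume that $c$ is bounded and Lipschitz. It then suffices to show that, for each $\eta>0$, the expected fraction of indices $i$ with $\|X_{N_1(i)}-X_i\|>\eta$ tends to zero. Any two points $X_i$ with this property are more than $\eta$ apart; for right neighbors, apply the property to the smaller of the two. So the number of such points in the ball $\{\|x\|\le r\}$ is bounded by a constant that depends only on $d$, $r$ and $\eta$. The upper limit of the expected fraction is thus at most $\P(\|X\|>r)$, and we let $r\to\infty$. \qed

\end{document}
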